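\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\xm}{\otimes_{\max}}
\newcommand{\xg}{\otimes_G}
\newcommand{\elg}{\ell^\infty(G)}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{Tensor-product coaction functors by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaliszewski, Landstad, and Quigg attached a coaction functor to each action
of a discrete group $G$ on a unital $C^*$-algebra $C$. Their theorem says
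that this functor recovers the $C$-crossed product of Baum, Guentner, and
Willett, that it is exact, and that it is smallest when $C=\elg$. We give a
short proof in which every assertion is read off from one lemma: a
nondegenerate representation of a Fell bundle factors through the functor
precisely when it is covariant with some unital completely positive map. The
argument also closes a gap in the original proof of minimality, and answers
a question of those authors about $E$-ization.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Exact crossed-product functors lying between the full and the reduced one
are central to the reformulation of the Baum--Connes conjecture by Baum,
Guentner, and Willett \cite{bgw}. Section~5 of their paper supplies a family
of examples. Given an action $(C,\gamma)$ of a group $G$ on a unital
$C^*$-algebra, the \emph{$C$-crossed product} $B\rtimes_{\alpha,C}G$ of an
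action $(B,\alpha)$ is the range of the homomorphism
\begin{equation}\label{q}
q\colon B\rtimes_\alpha G\to (B\xm C)\rtimes_{\alpha\otimes\gamma}G
\end{equation}
induced by $b\mapsto b\otimes1$. Let $G$ be discrete. Buss, Echterhoff, and
Willett \cite[Lemma~9.1]{bew} showed that $C=\elg$ gives the least member of
the family, and Kranz and Siebenand \cite{ks} later identified that member
with the minimal exact correspondence crossed product.

Kaliszewski, Landstad, and Quigg \cite{klq} carried the construction over to
coactions. They begin with the cross-sectional algebra $D$ of a Fell bundle
containing a unitary copy $V$ of $G$, and send the homogeneous elements
$a_s$ of a maximal coaction $A$ to $a_s\otimes V_s$ in a balanced product
$A\xg D$. Their main result has five parts: $A\xg D$ embeds in $A\xm D$; the
construction defines a coaction functor $\tau^D$; for $D=C\rtimes_\gamma G$
this functor turns the full crossed product into the $C$-crossed product;
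$\tau^D$ is exact; and $D=\elg\rtimes G$ gives the smallest such functor.
These are Theorems 3.1, 3.2, 3.6, 4.2, and 5.2 of \cite{klq}. The sequel
\cite{klqD} (see also \cite{klqR}) takes up locally compact groups. Our
subject is the discrete theorem, and the comparisons below refer to
\cite{klq} only.

In \cite{klq} each part has its own argument. Together they call on Abadie's
theorem on tensor products of Fell bundles \cite{abadie}, the subgroup
theorem of Ara, Exel, and Katsura \cite{aek}, Fell absorption, an
isomorphism of semidirect-product bundles, exactness of maximalization and
of $\xm$, a diagram lemma, and Landstad duality. We use none of these.
Instead we determine which representations $\pi$ survive in $\tau^D$. Among
the nondegenerate ones, they are those admitting a unital completely
positive map $\Phi$ on $D$ with
\[
\pi(a_s)\Phi(d)=\Phi(V_sdV_s^*)\pi(a_s).
\]
Each of the five parts then amounts to writing down a suitable $\Phi$.

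Section~\ref{prelim} lists the standard facts that we need.
Section~\ref{tensor} proves the criterion (Lemma~\ref{key}) and deduces the
first three parts (Theorems~\ref{faithful}, \ref{functor}, and
\ref{compose}). Exactness is Theorem~\ref{exact} and minimality is
Theorem~\ref{min}; the proof of the latter in \cite{klq} has a gap, described
in Remark~\ref{gap}. In Section~\ref{conclusion} we use the criterion once
more, to answer \cite[Question~6.2]{klq}.

We have not seen the criterion stated before, but its ingredients are
familiar. One direction is a variant of the extension and compression trick
of \cite[Proposition~3.6.5]{bo}. The other is Stinespring's construction,
whose covariant form for actions appears in \cite[Theorem~4.9]{bew} and
\cite[Lemma~4.8]{bewinj}, combined with the idea of letting $G$ act on the
right, which is used for Fell bundles in \cite[Section~6]{aek}. For actions,
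a closely related combination of completely positive maps with the
untwisting of an inner action occurs in \cite[Section~4]{ks}. The map from
$D$ to $\elg$ defined by a state is taken from \cite[Lemma~9.1]{bew}.

\section{Preliminaries}\label{prelim}

The group $G$ is discrete in all that follows, and $e$ is its neutral
element. We write $\odot$ and $\otimes$ for the algebraic and the minimal
tensor product, and \emph{ucp} for ``unital completely positive''.
Representations may be degenerate unless we say otherwise.

\subsection*{Fell bundles}

Our reference is \cite{exel}. The fibres of a Fell bundle
$\AA=\{A_s\}_{s\in G}$ sit isometrically in the cross-sectional algebra
$C^*(\AA)$ and span a dense subspace, so identities between bounded linear
maps can be checked on fibres. A \emph{representation} of $\AA$ is a map
into a $C^*$-algebra that is linear on fibres and respects products and
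adjoints. It extends uniquely to $C^*(\AA)$, and we use one symbol for both
maps. An approximate identity of $A_e$ is also one for $C^*(\AA)$. The
symbol $a_s$ always denotes an element of $A_s$.

\subsection*{Coaction functors}

A \emph{coaction} is an injective homomorphism
$\delta\colon A\to A\otimes C^*(G)$ that is coassociative for the
comultiplication $s\mapsto s\otimes s$ and for which
$\delta(A)(1\otimes C^*(G))$ has dense span. We use the following standard
facts \cite{quigg,eq,ekq}.

The subspaces $A_s=\{a\in A:\delta(a)=a\otimes s\}$ form a Fell bundle
$\AA$, and have dense span in $A$. There are contractive projections
$F_s\colon A\to A_s$ vanishing on $A_t$ for $t\ne s$, and $F_e$ is a
conditional expectation. Equivariant homomorphisms preserve the fibres, and
so commute with the $F_s$. The cross-sectional algebra of any Fell bundle
carries the coaction $a_s\mapsto a_s\otimes s$, whose bundle is the given
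one. The maximalization of $(A,\delta)$ is $A^m=C^*(\AA)$ with this coaction
$\delta^m$, and an equivariant $\phi\colon A\to B$ induces the map
$\phi^m\colon A^m\to B^m$ that agrees with $\phi$ on fibres. A coaction is
maximal when $A=A^m$; full crossed products are examples. The normalization
map $\Lambda$ of $A^m$ has the same kernel as
$(\id\otimes\lambda)\circ\delta^m$, where $\lambda$ is the left regular
representation.

Following \cite[Section~4]{klqfunctor}, a \emph{coaction functor} is a
functor $\tau$ on the category of coactions and equivariant homomorphisms,
together with natural equivariant surjections $q^\tau_A\colon A^m\to A^\tau$
such that $\ker q^\tau_A\subset\ker\Lambda$. It is \emph{exact} if it
preserves short exact sequences, and $\tau\le\sigma$ means that
$\ker q^\sigma_A\subset\ker q^\tau_A$ for every coaction $(A,\delta)$.

\subsection*{Extensions and dilations}

We need two textbook results.
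\begin{enumerate}
\item[(E)] \cite[Proposition~2.10.2]{dix}
If $N$ is a $C^*$-subalgebra of $M$ and $\pi$ is a representation of $N$ on
$H$, then $M$ has a representation $\Pi$ on a Hilbert space containing $H$
such that $\Pi(x)\xi=\pi(x)\xi$ for $x\in N$ and $\xi\in H$.

\item[(S)] \cite[Theorem~1.5.3 and its proof]{bo}
If $\Phi\colon D\to B(H)$ is ucp, then
\[
\ip{c\otimes\xi}{d\otimes\eta}=\ip{\Phi(d^*c)\xi}{\eta}
\]
defines a positive semidefinite form on $D\odot H$. Left multiplication
gives a representation $L$ of $D$ on the Hausdorff completion $K$, and
$S\xi=1\otimes\xi$ is an isometry $H\to K$ with
$S^*(d\otimes\xi)=\Phi(d)\xi$.
\end{enumerate}

\section{Tensor $D$ functors}\label{tensor}

Fix a nonzero unital $C^*$-algebra $D$ and a homomorphism $V$ from $G$ to
its unitary group. Call the pair $(D,V)$ \emph{graded} if $D=C^*(\DD)$ for a
Fell bundle $\DD$ with $V_s\in D_s$ for all $s$. This is the setting of
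\cite{klq}, but we assume a grading only where we say so.

For a coaction $(A,\delta)$, the representation $a_s\mapsto a_s\otimes V_s$
of $\AA$ extends to a homomorphism
\[
Q_A=Q_A^D\colon A^m\to A^m\xm D,
\]
whose range we denote by $A^D$. A representation $\pi$ of $\AA$
\emph{factors through $A^D$} if $\ker Q_A\subset\ker\pi$. We then write
$\pi'$ for the representation of $A^D$ with $\pi=\pi'\circ Q_A$.

\begin{defn}
A \emph{companion} (or \emph{$D$-companion}) for a representation $\pi$ of
$\AA$ on $H$ is a ucp map $\Phi\colon D\to B(H)$ such that
\begin{equation}\label{comp}
\pi(a_s)\Phi(d)=\Phi(V_sdV_s^*)\pi(a_s)
\quad\text{for all }s\in G,\ a_s\in A_s,\ d\in D.
\end{equation}
\end{defn}

\begin{lem}\label{key}
Let $\pi$ be a representation of $\AA$ on $H$.
\begin{enumerate}
\item If $\pi$ is nondegenerate and factors through $A^D$, then it has a
companion.
\item If $\pi$ has a companion $\Phi$, then there is a linear contraction
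$\Theta\colon A^m\xm D\to B(H)$ with
\[
\Theta(a_s\otimes d)=\Phi(dV_s^*)\pi(a_s).
\]
In particular $\Theta\circ Q_A=\pi$, so $\pi$ factors through $A^D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use (E) to extend $\pi'$ from $A^D$ to a representation $\Pi$ of the
multiplier algebra $M(A^m\xm D)$, and let $\Phi(d)$ be the compression of
$\Pi(1\otimes d)$ to $H$. Then $\Phi$ is completely positive, and it is
unital because $\Pi(1)$ fixes the total subset $\pi'(A^D)H$ of $H$. Since
$H$ reduces $\Pi(A^D)$, applying $\Pi$ to the identity
\[
(a_s\otimes V_s)(1\otimes d)=(1\otimes V_sdV_s^*)(a_s\otimes V_s)
\]
and compressing to $H$ gives \eqref{comp}.

(2) Take $K$, $L$, and $S$ from (S), and define operators on $D\odot H$ by
\[
T(a_s)(d\otimes\xi)=dV_s^*\otimes\pi(a_s)\xi.
\]
The map $T$ is linear on fibres and multiplicative, and its values commute
with left multiplication by $D$. By \eqref{comp},
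\begin{align*}
\ip{T(a_s)(c\otimes\xi)}{d\otimes\eta}
&=\ip{\Phi(d^*cV_s^*)\pi(a_s)\xi}{\eta}\\
&=\ip{\pi(a_s)\Phi(V_s^*d^*c)\xi}{\eta}
=\ip{c\otimes\xi}{T(a_s^*)(d\otimes\eta)}.
\end{align*}
The case $s=e$ of \eqref{comp} shows that $\Phi(D)$ commutes with
$\pi(A_e)$, and hence with $b=(\|a_s\|^21-\pi(a_s^*a_s))^{1/2}$. So for
$z\in D\odot H$,
\[
\|a_s\|^2\ip zz-\ip{T(a_s)z}{T(a_s)z}
=\ip{(\id\odot b)z}{(\id\odot b)z}\ge0.
\]
Therefore $T$ induces a representation of $\AA$, and so of $A^m$, on $K$. It
commutes with $L$, so the two combine to a representation $T\times L$ of
$A^m\xm D$. Put $\Theta(x)=S^*(T\times L)(x)S$. Then
\[
\Theta(a_s\otimes d)\xi=S^*\bigl(dV_s^*\otimes\pi(a_s)\xi\bigr)
=\Phi(dV_s^*)\pi(a_s)\xi.\qedhere
\]
\end{proof}

Two ways of making companions will each be used twice. First, suppose that
$(D,V)$ is graded, and put $C=D_e$ and $\gamma_s=\Ad V_s|_C$. Checking on
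fibres gives $F_e(V_sdV_s^*)=\gamma_s(F_e(d))$. Hence $\rho\circ F_e$ is a
companion for $\pi$ whenever $\rho$ is a unital representation of $C$ on $H$
with
\begin{equation}\label{cov}
\pi(a_s)\rho(c)=\rho(\gamma_s(c))\pi(a_s).
\end{equation}
Second, for an arbitrary pair $(D,V)$, choose a state $\omega$ of $D$ and
define
\[
P\colon D\to\elg,\qquad P(d)(t)=\omega(V_tdV_t^*).
\]
This map is ucp, since each of its coordinates is a state. With
$\rt_s(f)(t)=f(ts)$, it satisfies
\begin{equation}\label{orbit}
P(V_sdV_s^*)=\rt_s(P(d)).
\end{equation}

For $A$ maximal and $(D,V)$ graded, the closures $X_s$ of $A_s\odot D_s$ in
$A\xm D$ form a Fell bundle, whose cross-sectional algebra is the balanced
product $A\xg D$. In \cite{klq} the map $a_s\mapsto a_s\otimes V_s$ takes
its values there. The next theorem shows that the resulting algebra $A^D$ is
the same as ours.

\begin{thm}\label{faithful}
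For $A$ maximal and $(D,V)$ graded, the homomorphism
$\iota\colon A\xg D\to A\xm D$ extending the inclusions of the $X_s$ is
injective.
\end{thm}

\begin{proof}
Let $\Sigma$ be a faithful nondegenerate representation of $A\xg D$. Its
restriction to $X_e$ is nondegenerate, and so extends to $M(X_e)$.
Evaluating the extension on the multipliers $1\otimes c$ gives a unital
representation $\rho$ of $C$. Since $X_eX_s$ and $X_sX_e$ are dense in
$X_s$, for $x\in X_s$ we have
\[
\rho(c)\Sigma(x)=\Sigma\bigl((1\otimes c)x\bigr)
\quad\text{and}\quad
\Sigma(x)\rho(c)=\Sigma\bigl(x(1\otimes c)\bigr).
\]
Thus $\pi(a_s)=\Sigma(a_s\otimes V_s)$ satisfies \eqref{cov}. Apply
Lemma~\ref{key}(2) to the companion $\rho\circ F_e$. If $d\in D_s$ then
$dV_s^*\in C$, so
\[
\Theta(a_s\otimes d)=\rho(dV_s^*)\Sigma(a_s\otimes V_s)=\Sigma(a_s\otimes d).
\]
Hence $\Theta\circ\iota=\Sigma$, which is injective.
\end{proof}

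\begin{thm}\label{functor}
There is a coaction functor $\tau^D\colon(A,\delta)\mapsto(A^D,\delta^D)$
with natural surjections $Q_A$. It is determined by
\[
\delta^D(Q_A(a_s))=Q_A(a_s)\otimes s
\quad\text{and}\quad
\phi^D\circ Q_A=Q_B\circ\phi^m
\]
for equivariant homomorphisms $\phi\colon A\to B$.
\end{thm}

\begin{proof}
Choose a nondegenerate representation $\pi$ of $A^m$ with kernel $\ker Q_A$,
a companion $\Phi$ for it, and a faithful nondegenerate representation $u$
of $C^*(G)$. Then $d\mapsto\Phi(d)\otimes1$ is a companion for
$a_s\mapsto\pi(a_s)\otimes u_s$, which therefore factors through $A^D$.
Since $\pi'\otimes u$ is faithful on $A^D\otimes C^*(G)$, the formula for
$\delta^D$ defines a homomorphism. Slicing by the trivial character of $G$
gives a left inverse, and the other coaction axioms are immediate on the
elements $Q_A(a_s)$.

For equivariant $\phi$ we have $(\phi^m\xm\id)\circ Q_A=Q_B\circ\phi^m$ on
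fibres, so $\phi^m\xm\id$ restricts to the required equivariant map
$\phi^D\colon A^D\to B^D$. These restrictions respect identities and
composition.

Finally, let $\mu(f)$ be multiplication by $t\mapsto f(t^{-1})$ on
$\ell^2(G)$, so that $\lambda_s\mu(f)=\mu(\rt_s(f))\lambda_s$. Let $\pi_0$
be a faithful representation of $A^m$. By \eqref{orbit},
$d\mapsto1\otimes\mu(P(d))$ is a companion for
$a_s\mapsto\pi_0(a_s)\otimes\lambda_s$. This representation has kernel
$\ker\Lambda$, so $\ker Q_A\subset\ker\Lambda$.
\end{proof}

\begin{thm}\label{compose}
Let $(C,\gamma)$ be an action on a nonzero unital $C^*$-algebra, let
$D=C\rtimes_\gamma G$, and let $V$ be the canonical unitary homomorphism.
Then there are isomorphisms
\[
(B\rtimes_\alpha G)^D\cong B\rtimes_{\alpha,C}G
\]
that are natural in the action $(B,\alpha)$.
\end{thm}

\begin{proof}
Put $A=B\rtimes_\alpha G$, with canonical maps $i_B$ and $i_G$, and let $q$
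be as in \eqref{q}. Both algebras in the statement are quotients of $A$, and
on both a morphism $\phi$ of actions acts by the map induced from
$\phi\rtimes G$. So it is enough to show that $\ker q=\ker Q_A$.

The maps $b\otimes c\mapsto i_B(b)\otimes c$ and
$s\mapsto i_G(s)\otimes V_s$ form a covariant homomorphism of
$(B\xm C,\alpha\otimes\gamma)$ into $M(A\xm D)$. Its integrated form
composed with $q$ is $Q_A$, so $\ker q\subset\ker Q_A$.

Conversely, represent $(B\xm C)\rtimes_{\alpha\otimes\gamma}G$ faithfully
and nondegenerately. This gives commuting nondegenerate representations
$\sigma$ of $B$ and $\rho$ of $C$, both covariant for one unitary
representation $U$ of $G$, and $q$ becomes the representation
$i_B(b)i_G(s)\mapsto\sigma(b)U_s$. The equality
\[
\sigma(b)U_s\rho(c)=\rho(\gamma_s(c))\sigma(b)U_s
\]
is \eqref{cov}. Thus $q$ has a companion, and $\ker Q_A\subset\ker q$.
\end{proof}

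\section{Exactness}\label{exactness}

Condition \eqref{comp} involves only the spaces of operators $\pi(A_s)$, and
it survives strong limits. These two observations give exactness.

\begin{thm}\label{exact}
The functor $\tau^D$ is exact.
\end{thm}

\begin{proof}
Let $0\to I\xrightarrow{\phi}A\xrightarrow{\psi}B\to0$ be a short exact
sequence of coactions, with $\phi$ regarded as an inclusion. Since $\phi$
and $\psi$ commute with the $F_s$, we have $I_s=A_s\cap\ker\psi$ and
$\psi(A_s)=B_s$. So $\psi^D$ is surjective, and $J=\phi^D(I^D)$, being the
closed span of the $Q_A(I_s)$, is an ideal of $A^D$ contained in
$\ker\psi^D$.

To see that $\ker\psi^D\subset J$, take a nondegenerate representation
$\pi'$ of $A^D$ with kernel $J$, and a companion $\Phi$ for
$\pi=\pi'\circ Q_A$. As $\pi$ vanishes on each $I_s$, the formula
$\sigma(\psi(a_s))=\pi(a_s)$ defines a representation $\sigma$ of the bundle
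$\BB$ of $B$. The same $\Phi$ is a companion for $\sigma$, so $\sigma$
factors through $B^D$. Then $\pi'=\sigma'\circ\psi^D$, which gives the
inclusion.

To see that $\phi^D$ is injective, now take a faithful nondegenerate
representation $\pi'$ of $I^D$, and a companion $\Phi$ for
$\pi=\pi'\circ Q_I$. Let $(e_i)$ be an approximate identity of $I_e$. For
$x\in I_t$ we have $e_ix\to x$, so the bounded net $\pi(a_se_i)$ converges
strongly to an operator $\sigma(a_s)$ characterized by
\[
\sigma(a_s)\pi(x)=\pi(a_sx)\quad\text{for all }t\in G,\ x\in I_t.
\]
By this formula and nondegeneracy, $\sigma$ is a representation of $\AA$
extending $\pi$. Each $a_se_i$ lies in $I_s$, so \eqref{comp} holds for
$\pi(a_se_i)$, and in the limit for $\sigma(a_s)$. Thus $\sigma$ factors
through $A^D$, and $\sigma'\circ\phi^D=\pi'$ is injective.
\end{proof}

\section{Minimal tensor $D$ functor}\label{minimal}

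Let $R=\elg\rtimes_{\rt}G$, and let $W$ be the canonical unitary
homomorphism from $G$ to $R$. The pair $(R,W)$ is graded.

\begin{thm}\label{min}
We have $\tau^R\le\tau^D$ for every pair $(D,V)$.
\end{thm}

\begin{proof}
Given a coaction $(A,\delta)$, choose a nondegenerate representation $\pi$
of $A^m$ with kernel $\ker Q_A^R$, and an $R$-companion $\Phi$ for it. View
$P$ as a ucp map $D\to R$. Then \eqref{orbit} reads
$P(V_sdV_s^*)=W_sP(d)W_s^*$, so $\Phi\circ P$ is a $D$-companion for $\pi$.
Hence $\ker Q_A^D\subset\ker Q_A^R$.
\end{proof}

\begin{rem}\label{gap}
The proof of this theorem in \cite{klq} rests on Lemma~5.1 there, which
identifies $C\xm\elg$ with $\ell^\infty(G,C)$ in order to send $c$ to the
function $s\mapsto\gamma_s(c)$. However, $C\xm\elg$ contains only the
functions with relatively compact range. If $G$ is infinite, $C=\elg$, and
$c$ is the indicator function of $\{e\}$, then the translates of $c$ are at
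distance $1$ from one another, so the required map is not defined. The proof
above returns to the state used in \cite[Lemma~9.1]{bew}, and does not need
that lemma of \cite{klq}.
\end{rem}

\section{Concluding remarks}\label{conclusion}

Lemma~\ref{key} also identifies the pairs at the opposite extreme from
$(R,W)$.

\begin{prop}\label{max}
The functor $\tau^D$ is naturally isomorphic to maximalization if and only
if $D$ has a state invariant under every $\Ad V_s$.
\end{prop}

\begin{proof}
If $\omega$ is such a state, then $d\mapsto\omega(d)1$ is a companion for
every representation, so every $Q_A$ is injective. Conversely, if
$C^*(G)^D\cong C^*(G)$, then some character $\chi$ of $G$ factors through
$C^*(G)^D$. A companion for $\chi$ is a state $\omega$ with
$\chi(s)\omega(d)=\omega(V_sdV_s^*)\chi(s)$, and so is invariant.
\end{proof}

Question~6.2 of \cite{klq} asks whether $\tau^R$ is isomorphic to a
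maximalized version of $E$-ization. Here $E$ is a large ideal of the
Fourier--Stieltjes algebra, $C^*_E(G)$ is the associated quotient of
$C^*(G)$, through which $\lambda$ factors, and the functor in question is
defined by the map $a_s\mapsto a_s\otimes s$ into $A^m\xm C^*_E(G)$. In our
notation it is $\tau^D$ for $D=C^*_E(G)$ with its canonical unitaries. The
canonical trace is an invariant state on this algebra, so the functor is
just maximalization, whatever $E$ is. (For the injectivity of this map,
compare \cite[Section~6]{aek}.)

On the other hand, an invariant state on $R$ restricts to an invariant mean
on $\elg$, and an invariant mean composed with $F_e$ is an invariant state
on $R$. By Proposition~\ref{max}, the question therefore has a positive
answer exactly when $G$ is amenable.

\end{document}
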